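\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Isoperimetry and $Q'$-curvature]{A short proof of the isoperimetric
inequality for nonnegative $Q'$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Yang that the total
$Q'$-curvature bounds the isoperimetric constant of a contact form on the
Heisenberg group. Normality of the contact form comes from one energy
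estimate. The inequality then follows from the divergence theorem and Jensen's
inequality, with no covering argument and no Poincar\'e inequality. The
constant obtained has the optimal order in the total curvature.
\end{abstract}

\maketitle

\section{Introduction}

In four-dimensional conformal geometry, the Paneitz operator and Branson's
$Q$-curvature \cite{Br} play the roles that the Laplacian and the Gaussian
curvature play on a surface. Their counterpart in three-dimensional CR geometry
is the pair $(P',Q')$. It originates in the work of Branson, Fontana and
Morpurgo \cite{BFM} on the sphere, and was constructed on pseudo-Einstein
manifolds by Case and Yang \cite{CY} and by Hirachi \cite{Hi}. The operator $P'$
acts on the space $\PP$ of CR pluriharmonic functions. On the Heisenberg group
$\HH$ with its standard contact form $\theta$, it is $P'=2\Delta_b^2$.

On a complete simply connected open surface, Fiala \cite{Fi} and Huber
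\cite{Hu} proved that
\[
2\Big(2\pi-\int K^+\Big)\Vol(\Omega)\le \Area(\partial\Omega)^2 .
\]
Wang \cite{W1,W2} obtained inequalities of this type in higher dimensions, with
$Q$ in place of $K$. They hold for \emph{normal} metrics $e^{2u}|dx|^2$, those
for which $u$ is the logarithmic potential of the curvature. Li and Xu \cite{LX}
recently found the sharp constant when $Q\ge0$. Chang, Qing and Yang \cite{CQY}
had shown that normality follows from nonnegative scalar curvature at infinity.

Wang and Yang \cite{WY} carried this theory over to $\HH$, and we use their
conventions. The volume, area and $Q'$-curvature of the contact form with
conformal factor $u\in\PP$ are given by
\[
\Vol(\Omega)=\int_\Omega e^{4u}\,\theta\wedge d\theta,\qquad
\Area(\partial\Omega)=\int_{\partial\Omega}e^{3u}\,d\sigma,
\]
where $\sigma$ is the horizontal perimeter measure, and by
\begin{equation}\label{eq:Q}
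P'u=Q'e^{4u}.
\end{equation}
The Webster scalar curvature is nonnegative at infinity when
\begin{equation}\label{eq:W}
|\nabla_bu|^2\le-\Delta_bu\quad\text{outside a compact set.}
\end{equation}
Let $c_1'$ be the constant in the fundamental solution of $P'$ (see Section
\ref{s:P}). Our purpose is to give a short proof of their main theorem.

\begin{thm}[Wang--Yang]\label{t:WY}
Let $u\in\PP$ be the conformal factor of a complete contact form on $\HH$ whose
Webster scalar curvature is nonnegative at infinity. Assume that $Q'\ge0$ and
\[
\int_{\HH}Q'e^{4u}\,\theta\wedge d\theta<c_1'.
\]
Then every bounded domain $\Omega$ satisfies
$\Vol(\Omega)\le C\Area(\partial\Omega)^{4/3}$, with a constant $C$ that depends
only on the total $Q'$-curvature.
\end{thm}

\begin{rem}
The formulas above are those used in \cite{WY}. The contact form is written
$e^u\theta$ there, although the exponents are those of $e^{2u}\theta$. The two
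notations differ by the substitution $u\mapsto u/2$.
\end{rem}

\begin{rem}\label{r:rigid}
We shall see that if \eqref{eq:Q} is read pointwise, the hypotheses of Theorem
\ref{t:WY} force $u$ to be constant. The conclusion is then Pansu's inequality
\cite{Pa}. There are nontrivial examples, including those of \cite{WY}, when
\eqref{eq:Q} is read modulo $\PP^\perp$ as in \cite{CHY,Ma}. This means that its
right-hand side is first projected onto $\PP$. Our proof covers both readings,
and does not use Pansu's inequality.
\end{rem}

Both readings are contained in the following stronger statement. For a smooth
integrable function $f$ on $\HH$, put
\[
v_f(p)=\frac1{c_1'}\int_{\HH}\log\frac{\rho(\xi)}{\rho(\xi^{-1}p)}\,f(\xi)\,d\xi ,
\]
where $\rho$ is the homogeneous norm and $d\xi=\theta\wedge d\theta$. The
projection of $f$ onto $\PP$ is $P'v_f$.

\begin{thm}\label{t:main}
Let $f\ge0$ be smooth, with $\alpha:=\frac1{c_1'}\int_{\HH}f<1$. Suppose that
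$u\in\PP$ satisfies \eqref{eq:W} and $P'u=P'v_f$. Then $u-v_f$ is constant,
$e^{4u}$ is an $A_1$ weight, and every bounded domain $\Omega$ satisfies
\begin{equation}\label{eq:iso}
\Vol(\Omega)\le\frac{C_0}{1-\alpha}\,\Area(\partial\Omega)^{4/3},
\end{equation}
where $C_0$ is an absolute constant.
\end{thm}

Completeness is not needed, and the order $(1-\alpha)^{-1}$ is optimal
(Example \ref{ex}).

Like \cite{CQY,WY}, we first prove a Liouville theorem for $u-v_f$. In \cite{WY}
this takes a Poisson formula, a chain of lemmas on the derivatives of $u-v_f$,
completeness, and estimates of singular integrals over spheres. We observe
instead that $u-v_f$ is affine in the vertical variable. The standard
logarithmic Caccioppoli estimate then reduces the problem to the vanishing of
$L^2$ biharmonic functions in the plane.

To pass from normality to the inequality, \cite{WY} uses the $A_1$ property, the
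Poincar\'e inequality, a relative isoperimetric inequality and a Vitali
covering. We keep the use of Jensen's inequality from that paper, and replace
the rest by the divergence theorem. The devices in this step are known.
Representation formulas were applied to subelliptic isoperimetric inequalities
in \cite{CDG,FLW}. The splitting of the Riesz potential is Hedberg's \cite{He};
see \cite[Section 6]{MPW} for its use with Euclidean weights.

The transformation law in \cite{CY} has a quadratic term which \eqref{eq:Q}
omits. The appendix, which is not needed for the theorems above, shows that
Theorem \ref{t:WY} remains true when this term is kept.

\section{The $P'$ operator and its fundamental solution}\label{s:P}

We write $\HH=\mathbb C\times\mathbb R$, with coordinates $(z,t)$, $z=x+iy$, and
$\theta=dt+2x\,dy-2y\,dx$. Integrals over $\HH$ are taken against
$\theta\wedge d\theta=4\,dx\,dy\,dt$. The left-invariant vector fields
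\[
X=\partial_x+2y\partial_t,\qquad Y=\partial_y-2x\partial_t,\qquad T=\partial_t
\]
satisfy $[X,Y]=-4T$, and $T$ commutes with $X$ and $Y$. Put $\nabla_b=(X,Y)$,
$\Delta_b=X^2+Y^2$, $\zeta=t+i|z|^2$ and $\rho=|\zeta|^{1/2}$. Then
$|\nabla_b\rho|=|z|/\rho\le1$.

We quote two classical facts. The function $d(p,q)=\rho(q^{-1}p)$ is a metric
\cite{Cy}, and by Folland \cite{Fo} there is a constant $\gamma>0$ with
\begin{equation}\label{eq:Fol}
-\Delta_b\,\rho^{-2}=\gamma\,\delta_0 .
\end{equation}

Let $B(q,r)$ be the balls of $d$, and $B_r=B(0,r)$. Since
$|B(q,r)|=|B_1|r^4$, for all $q,\xi\in\HH$ and $0\le s<4$ we have
\begin{equation}\label{eq:ball}
\int_{B(q,r)}\frac{dp}{d(p,\xi)^{s}}
\le\int_{B(\xi,r)}\frac{dp}{d(p,\xi)^{s}}+\frac{|B(q,r)|}{r^{s}}
\le\frac{8|B_1|}{4-s}\,r^{4-s}.
\end{equation}
Fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$, and let
$\phi_R(z,t)=\phi(z/R,t/R^2)$. The derivatives of $\phi_R$ of order $j$ in $X,Y$
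are $O(R^{-j})$.

A smooth real function lies in $\PP$ if it is locally the real part of a CR
function, that is, of a solution of $(X+iY)F=0$. For instance, $\zeta$ is CR.
Since $(X-iY)(X+iY)=\Delta_b-4iT$, the real operator
\[
P:=\Delta_b^2+16T^2=(\Delta_b+4iT)(\Delta_b-4iT)
\]
annihilates $\PP$. The function $\log(1/\rho)$ is the $L^1_{\rm loc}$ limit of
$L_\epsilon=-\frac12\log|\zeta+i\epsilon|\in\PP$ as $\epsilon\downarrow0$. Hence,
as distributions,
\[
P\log(1/\rho)=0,\qquad
P'\log(1/\rho)=-32\,T^2\log(1/\rho)=-16\re(\zeta+i0)^{-2}.
\]
As observed in \cite{WY}, the last expression is a multiple of the real part of
the Szeg\H o kernel $S=-\frac1{4\pi^2}(\zeta+i0)^{-2}$. It equals
$c_1'(S+\bar S)$ with $c_1'=32\pi^2$, which is why $P'v_f$ is the projection of
$f$ onto $\PP$. The value of $c_1'$ matters only in the appendix.

For smooth integrable $f$, the potential $v_f$ is smooth and satisfies
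\begin{equation}\label{eq:v}
Pv_f=0,\qquad
|\nabla_bv_f(p)|\le\frac1{c_1'}\int\frac{|f(\xi)|}{d(p,\xi)}\,d\xi .
\end{equation}
To see this on $B_R$, write $f=\phi_{2R}f+(1-\phi_{2R})f$. The first part
contributes a constant plus the convolution of a test function with
$\log(1/\rho)$. On the support of the second part, the kernel and each of its
derivatives in $p$ are bounded, so we may differentiate under the integral.

The next lemma deals with the pointwise reading of \eqref{eq:Q}.

\begin{lemma}\label{l:zero}
If $u\in\PP$ and $f=P'u$ is nonnegative and integrable, then $f\equiv0$. In
particular $P'u=P'v_f$.
\end{lemma}

\begin{proof}
We have $Pf=P'Pu=0$. For fixed $\lambda\ne0$, the functions
$P(\phi_R\cos\lambda x)$ converge boundedly to
$P(\cos\lambda x)=\lambda^4\cos\lambda x$ as $R\to\infty$. Since $P$ is formally
self-adjoint,
\[
0=\lim_{R\to\infty}\int f\,P(\phi_R\cos\lambda x)=\lambda^4\int f\cos\lambda x .
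\]
Divide by $\lambda^4$ and let $\lambda\to0$ to obtain $\int f=0$.
\end{proof}

\section{Webster scalar curvature at $\infty$ and normality}\label{s:normal}

The curvature assumption \eqref{eq:W} enters only through an energy bound.

\begin{prop}\label{p:normal}
Let $f$ be smooth and integrable. If $u\in\PP$ satisfies \eqref{eq:W} and
$P'u=P'v_f$, then $u-v_f$ is constant.
\end{prop}

\begin{proof}
By \eqref{eq:W}, $|\nabla_bu|^2\le-\Delta_bu+g$ for some continuous, compactly
supported $g\ge0$. Multiply by $\phi_R^2$ and integrate by parts:
\begin{align*}
\int\phi_R^2|\nabla_bu|^2
&\le2\int\phi_R\,\nabla_b\phi_R\cdot\nabla_bu+\int g\\
&\le\frac12\int\phi_R^2|\nabla_bu|^2+2\int|\nabla_b\phi_R|^2+\int g .
\end{align*}
Therefore
\begin{equation}\label{eq:energy}
\int_{B_R}|\nabla_bu|^2=O(R^2)\qquad\text{as }R\to\infty.
\end{equation}
By \eqref{eq:v} and the Cauchy--Schwarz inequality,
$|\nabla_bv_f(p)|^2\le C\|f\|_{L^1}\int|f(\xi)|\,d(p,\xi)^{-2}d\xi$. Thus
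\eqref{eq:ball} shows that \eqref{eq:energy} also holds for $v_f$, and hence for
$h=u-v_f$.

From $P'h=0$ and $Ph=0$ we get $\Delta_b^2h=0$ and $T^2h=0$. So
$h=a(z)+t\,b(z)$, and
\[
\nabla_bh=W(z)+t\,\nabla b(z),\qquad\text{where } W=\nabla a+2b\,(y,-x).
\]
Here $\nabla$, and $\Delta$ below, are the Euclidean operators in the plane.
Integrate $|\nabla_bh|^2$ over $\{|z|<R,\ |t|<R^2\}\subset B_{2R}$. The cross
term is odd in $t$, so
\[
2R^2\int_{|z|<R}|W|^2\,dx\,dy+\frac23R^6\int_{|z|<R}|\nabla b|^2\,dx\,dy=O(R^2).
\]
Letting $R\to\infty$, we find that $b$ is constant and $W\in L^2(\mathbb R^2)$.
Now $\Delta^2a=\Delta_b^2h=0$, so $\Delta^2W=0$. The Fourier transform of $W$ is
then an $L^2$ function supported at the origin, and $W=0$. Hence $Xh=Yh=0$, and
also $Th=-\frac14[X,Y]h=0$.
\end{proof}

\section{Main results}\label{s:main}

In this section $C$ denotes absolute constants. For a bounded domain $\Omega$,
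the perimeter measure $\sigma$ is the total variation of $\nabla_b\chi_\Omega$.
If $\nabla_b\chi_\Omega$ is not a finite measure, then
$\Area(\partial\Omega)=\infty$ and there is nothing to prove. Otherwise, for
every smooth $\Psi$,
\begin{equation}\label{eq:div}
\Big|\int_\Omega\Delta_b\Psi\Big|\le\int_{\partial\Omega}|\nabla_b\Psi|\,d\sigma .
\end{equation}
When $\partial\Omega$ is smooth, $d\sigma$ is the usual horizontal area element
and \eqref{eq:div} follows from the divergence theorem.

\begin{lemma}\label{l:flux}
For almost every $p\in\Omega$,
\[
1\le C\int_{\partial\Omega}\frac{d\sigma(q)}{d(p,q)^3}.
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\Omega)$ and $\Psi(q)=\int\psi(p)\,d(q,p)^{-2}dp$.
By \eqref{eq:Fol}, $-\Delta_b\Psi=\gamma\psi$. Since
$|\nabla_b\rho^{-2}|\le2\rho^{-3}$, inequality \eqref{eq:div} gives
\[
\gamma\int\psi(p)\,dp\le
2\int\psi(p)\int_{\partial\Omega}\frac{d\sigma(q)}{d(p,q)^3}\,dp .
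\]
As $\psi$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l:jensen}
Let $f$ and $\alpha$ be as in Theorem \ref{t:main}, and let $u-v_f$ be constant.
Then for all $q\in\HH$ and $r>0$,
\[
\int_{B(q,r)}\frac{e^{4u(p)}}{d(p,q)^3}\,dp\le\frac{C}{1-\alpha}\,r\,e^{4u(q)}.
\]
\end{lemma}

\begin{proof}
If $\alpha=0$, then $u$ is constant and this is \eqref{eq:ball}. Otherwise
$d\nu=f\,d\xi/(c_1'\alpha)$ is a probability measure, and Jensen's inequality
gives
\[
e^{4u(p)-4u(q)}=\exp\int4\alpha\log\frac{d(q,\xi)}{d(p,\xi)}\,d\nu(\xi)
\le\int\Big(\frac{d(q,\xi)}{d(p,\xi)}\Big)^{4\alpha}d\nu(\xi).
\]
For $p\in B(q,r)$, the triangle inequality and $4\alpha\le3+\alpha\le4$ give
\[
\frac1{d(p,q)^3}\Big(\frac{d(q,\xi)}{d(p,\xi)}\Big)^{4\alpha}
\le\frac1{d(p,q)^3}\Big(1+\frac{d(p,q)}{d(p,\xi)}\Big)^{3+\alpha}
\le\frac8{d(p,q)^3}+\frac{8\,r^\alpha}{d(p,\xi)^{3+\alpha}} .
\]
By \eqref{eq:ball}, the integral of the right-hand side over $p\in B(q,r)$ is at
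most $Cr/(1-\alpha)$ for every $\xi$. Now integrate against $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:normal}, $u-v_f$ is constant, so Lemma \ref{l:jensen}
applies. Since $d(p,q)<r$ on $B(q,r)$, it shows that the mean of $e^{4u}$ over
$B(q,r)$ is at most $C(1-\alpha)^{-1}e^{4u(q)}$. This is the $A_1$ condition.

Let $V=\Vol(\Omega)\in(0,\infty)$ and $q\in\HH$. Splitting $\Omega$ into its
parts inside and outside $B(q,r)$, we get
\[
\int_\Omega\frac{e^{4u(p)}}{d(p,q)^3}\,dp
\le\frac{C}{1-\alpha}\,r\,e^{4u(q)}+\frac V{r^3}
=\frac{(C+1)\,V^{1/4}}{(1-\alpha)^{3/4}}\,e^{3u(q)}
\]
for the choice $r=((1-\alpha)V)^{1/4}e^{-u(q)}$. Multiply the inequality of
Lemma \ref{l:flux} by $e^{4u(p)}$ and integrate over $\Omega$:
\[
V\le C\int_{\partial\Omega}\int_\Omega\frac{e^{4u(p)}}{d(p,q)^3}\,dp\,d\sigma(q)
\le\frac{C\,V^{1/4}}{(1-\alpha)^{3/4}}\,\Area(\partial\Omega).
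\]
This rearranges to \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:WY}]
Put $f=Q'e^{4u}$. Read modulo $\PP^\perp$, equation \eqref{eq:Q} says that
$P'u=P'v_f$. Read pointwise, it implies the same identity by Lemma \ref{l:zero}.
In both cases Theorem \ref{t:main} applies.
\end{proof}

In the pointwise case $f=0$, so $u$ is constant by Proposition \ref{p:normal},
as stated in Remark \ref{r:rigid}. We end with an example showing that Theorem
\ref{t:main} has no such degeneracy, and that \eqref{eq:iso} is sharp up to the
value of $C_0$. The case $\alpha=1$ is the example of \cite{WY}.

\begin{exa}\label{ex}
Take $0\le f\in C_c^\infty(\HH)$ with $\int f=\alpha c_1'$ and $0<\alpha\le1$.
Let $u=v_f$. Then $u\in\PP$, because $\log\rho=\frac12\re\log\zeta$. The identity
$\Delta_b\log\rho=2|\nabla_b\log\rho|^2$ and the Cauchy--Schwarz inequality give
$|\nabla_bu|^2\le-\frac\alpha2\Delta_bu$, so \eqref{eq:W} holds. At infinity
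$e^u\sim A\rho^{-\alpha}$ for some $A>0$. Hence the contact form is complete, and
\[
\lim_{R\to\infty}\frac{\Vol(B_R)}{\Area(\partial B_R)^{4/3}}
=\frac{|B_1|}{\sigma(\partial B_1)^{4/3}}\cdot\frac1{1-\alpha}.
\]
For $\alpha=1$ the limit is infinite, and the isoperimetric inequality fails.
\end{exa}

\appendix
\section{The quadratic term in the transformation law}

In our normalization, the pointwise $Q'$-curvature that Case and Yang \cite{CY}
assign to $e^{2u}\theta$ satisfies $Q'e^{4u}=P'u+\frac12P(u^2)$. The last term is
formally orthogonal to $\PP$, and \eqref{eq:W} allows us to make this rigorous.
Together with Theorem \ref{t:main}, the next proposition proves Theorem
\ref{t:WY} for this curvature as well.

\begin{prop}
Let $u\in\PP$ satisfy \eqref{eq:W}, and let $\kappa\in\mathbb R$. If
$f=P'u+\kappa P(u^2)$ is integrable, then $P'u=P'v_f$.
\end{prop}

\begin{proof}
Let $u_R$ be the mean of $u$ on $B_R$. Jerison's Poincar\'e inequality \cite{Je}
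states that $\int_{B_R}|u-u_R|^2\le CR^2\int_{B_{CR}}|\nabla_bu|^2$, and this is
$O(R^4)$ by \eqref{eq:energy}. Thus $u_{2R}-u_R=O(1)$ and
$\int_{B_R}u^2=O(R^4\log^2R)$. In particular, $(1+u^2)(1+\rho)^{-8}$ is
integrable.

Let $k_\epsilon=T^2L_\epsilon=\frac12\re(\zeta+i\epsilon)^{-2}\in\PP$. For fixed
$\epsilon$, the fourth-order derivatives of $\phi_Rk_\epsilon$ in $X,Y$ are
$O((1+\rho)^{-8})$, uniformly in $R\ge1$. Test $f$ against $\phi_Rk_\epsilon$ and
let $R\to\infty$. Since $Pk_\epsilon=0$, we obtain
\begin{equation}\label{eq:test}
\int fk_\epsilon=\int u\,P'k_\epsilon=-96\int u\,\re(\zeta+i\epsilon)^{-4}.
\end{equation}

As $\HH$ is simply connected, $u$ is the real part of a global CR function. The
average of that function over rotations of $z$ is CR and depends only on
$\zeta=t+is$, where $s=|z|^2$. It is therefore holomorphic in $\zeta$. So the
rotational average $U(\zeta)$ of $u$ is harmonic in the half-plane $s>0$, and
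$U|\zeta+i|^{-4}$ is integrable there. For every such harmonic function,
\begin{equation}\label{eq:berg}
\iint_{s>0}U\,\re(\zeta+i\epsilon)^{-4}\,dt\,ds=-\frac\pi{12}\,U_{tt}(i\epsilon).
\end{equation}
Indeed, the Cayley transform identifies these $U$ with the $L^1$ harmonic
functions on the disc. There the harmonic polynomials are dense, and both sides
of \eqref{eq:berg} are continuous. So we may take $U=\re\Phi$, with $\Phi$ a
polynomial in $(\zeta+i)^{-1}$. By residues,
\[
\int_{\mathbb R}\Phi(t+is)\re(t+is+i\epsilon)^{-4}\,dt
=\frac{\pi i}6\,\Phi'''(2is+i\epsilon).
\]
Integrating in $s$ and taking real parts gives \eqref{eq:berg}.

After the angular integration, $\theta\wedge d\theta$ becomes $4\pi\,dt\,ds$.
Thus \eqref{eq:test} and \eqref{eq:berg} give
$\int fk_\epsilon=32\pi^2U_{tt}(i\epsilon)$. Apply this to the left translates of
$u$, using $k_\epsilon(\xi^{-1})=k_\epsilon(\xi)$:
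\[
\frac1{c_1'}\int f(\xi)\,k_\epsilon(\xi^{-1}p)\,d\xi
=\frac1{2\pi}\int_0^{2\pi}
(T^2u)\big(p\cdot(\sqrt\epsilon\,e^{i\vartheta},0)\big)\,d\vartheta .
\]
As $\epsilon\downarrow0$, the right-hand side tends to $T^2u$ locally uniformly.
The left-hand side tends to $T^2v_f$ in distributions, because
$L_\epsilon\to\log(1/\rho)$ in $L^1_{\rm loc}$ and $|k_\epsilon|\le\rho^{-4}$.
Since $P'=-32T^2$ on the kernel of $P$, we conclude that $P'u=P'v_f$.
\end{proof}

\end{document}
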